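\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[LSI for conservative spin systems by random pinning]
{A short proof of the uniform logarithmic Sobolev inequality
for conservative spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Menz and Otto proved a logarithmic Sobolev inequality (LSI), uniform in
the system size and the mean spin, for the canonical ensemble of a
uniformly convex single-site potential with a bounded Lipschitz
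perturbation. We give a short proof, which also removes the Lipschitz
assumption. Pinning a suitable random set of spins cancels the
perturbation on the other spins, so that the Bakry--\'Emery criterion
applies. The entropy lost by pinning is controlled by a subadditivity
inequality, which we obtain from the ordinary local central limit
theorem. No coarse-graining, covariance estimate or convexification of
the free energy is needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\psi\colon\R\to\R$ be a single-site potential. For a system size
$N$ and a mean spin $m\in\R$, the canonical ensemble is the probability
measure
\[
\mu_{N,m}(dx):=\frac1Z\exp\Bigl(-\sum_{i=1}^N\psi(x_i)\Bigr)\,dx
\qquad\text{on}\qquad
X_{N,m}:=\Bigl\{x\in\R^N:\ \sum_{i=1}^Nx_i=Nm\Bigr\}.
\]
The hyperplane $X_{N,m}$ inherits its Euclidean structure from $\R^N$,
$dx$ is its Lebesgue measure, and $Z$ normalizes. For $N=1$ the measure
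is a point mass. We write the entropy of a function $f\ge0$ with respect
to a probability measure $\mu$ as
\[
\Ent_\mu f:=\int\phi(f)\,d\mu-\phi\Bigl(\int f\,d\mu\Bigr),
\qquad \phi(t):=t\log t-t+1 .
\]
The affine part of $\phi$ cancels in this expression. It is included so
that $\phi\ge\phi(1)=0$.

\begin{definition}[LSI]
A probability measure $\mu$ on a Euclidean space satisfies the LSI with
constant $\varrho>0$ if every locally Lipschitz, integrable $f\ge0$ obeys
\[
\Ent_\mu f\le\frac1{2\varrho}\int\frac{|\nabla f|^2}{f}\,d\mu .
\]
\end{definition}

Varadhan \cite{Var} asked which potentials give $\mu_{N,m}$ a spectral
gap that is uniform in $N$ and $m$. For perturbed quadratic potentials,
the stronger LSI was obtained by Landim, Panizo and Yau \cite{LPY} and
Chafa\"{\i} \cite{Cha} with the martingale method, and by Grunewald,
Otto, Villani and Westdickenberg \cite{GOVW} with the two-scale approach.
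Caputo \cite{Cap} proved the spectral gap for perturbations of uniformly
convex potentials of polynomial growth. The general super-quadratic case
was settled in \cite[Theorem 1.6]{MO}.

\begin{theorem}[Menz and Otto]\label{t:MO}
Let $\psi=\psi_c+\delta\psi$, where $\inf\psi_c''>0$ and both
$\delta\psi$ and $\delta\psi'$ are bounded. Then $\mu_{N,m}$ satisfies
the LSI with a constant independent of $N$ and $m$.
\end{theorem}

We prove the following statement. It contains Theorem~\ref{t:MO}, as one
sees by moving the constant $\inf\delta\psi$ into $\psi_c$.

\begin{theorem}\label{t:main}
Let $\kappa>0$ and $b\ge0$, and let $\psi=\psi_c+\delta\psi$ with
\begin{equation}\label{e:hyp}
\psi_c(x)-\tfrac\kappa2x^2\ \text{convex},\qquad
\delta\psi\ \text{Borel measurable},\qquad 0\le\delta\psi\le b .
\end{equation}
Then for all $N$ and $m$ the measure $\mu_{N,m}$ satisfies the LSI with
constant $\varrho=\kappa e^{-bL}$, where $L<\infty$ depends only on $b$.
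\end{theorem}

\begin{remark}
The Bakry--\'Emery criterion combined with the Holley--Stroock
perturbation lemma \cite{HS} gives the constant $\kappa e^{-bN}$. Our
argument replaces $N$ by the constant $L$ in a subadditivity inequality
for the entropy (Theorem~\ref{t:sub}). We do not try to optimize~$L$.
\end{remark}

The proof in \cite{MO} coarse-grains pairs of spins repeatedly. An
asymmetric Brascamp--Lieb inequality carries the LSI from one scale to
the next and shows that the class of potentials is preserved. A local
Cram\'er theorem, with control of two derivatives in the field strength,
shows that the renormalized potential eventually becomes convex. Fathi
and Menz \cite{FM} reduced the iteration to a single step, for
$\delta\psi$ bounded in $C^2$, but still use both tools. Barthe and
Milman \cite{BM} avoid the local Cram\'er theorem. However, they need the
negative part of $\psi''$ to be small, and so recover Theorem~\ref{t:MO}
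only in part.

Our proof never differentiates $\psi$ or a conditional expectation. We
declare each site $i$ free with probability $e^{\delta\psi(x_i)-b}$, and
we pin, that is, condition on, the other spins. By Bayes' rule the free
spins then have exactly the convex potential $\psi_c$. It remains to show
that a fixed fraction of the entropy survives the pinning. For this we
only need bounds, up to constant factors, on the density of a sum of
independent spins.

Several ideas come from earlier work. Choosing the free sites with
configuration-dependent probabilities is the mechanism of the field
dynamics of Chen, Feng, Yin and Zhang \cite{CFYZ}, who use it to change
the external field of Boolean spins; see also \cite{CE}. On a single site
it is the familiar splitting of a minorized density \cite{Num}. The step
from subadditivity to large random blocks, Proposition~\ref{p:block}, is
the local-to-global argument of \cite{CLV,AJKPV,BCCPSV}. Subadditivity of
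the entropy under a conservation law was proved for the sphere by Carlen,
Lieb and Loss \cite{CLL}, and Caputo \cite[Section 1]{Cap} suggested an
inequality of this type as a route to the LSI for $\mu_{N,m}$. His
induction for the spectral gap rests on an asymptotically sharp estimate,
whereas here any constant $L$ suffices. What we add is the use of pinning
to remove $\delta\psi$ (Proposition~\ref{p:pin}) and the subadditivity
inequality for $\mu_{N,m}$ (Theorem~\ref{t:sub}).

Section~\ref{s:main} deduces Theorem~\ref{t:main} from these three
statements. The two propositions are proved in Section~\ref{s:aux}, and
Theorem~\ref{t:sub} in Section~\ref{s:sub}. The Appendix recalls the two
standard entropy inequalities that we use.

\section{Random pinning}

\subsection{Proof of the main result}\label{s:main}

Write $\mu=\mu_{N,m}$, $[N]=\{1,\dots,N\}$ and $x_A=(x_i)_{i\in A}$. From
now on, $f$ always denotes a function bounded between two positive
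constants. This is enough for the LSI: truncating $f$ to $[1/k,k]$ does
not increase $\int|\nabla f|^2/f\,d\mu$, and the entropies converge as
$k\to\infty$.

We regard $x$ as a random vector with law $\mu$. For a random variable
$Y$ on the same probability space, set
\[
\Ent(f\mid Y):=\E\,\phi(f(x))-\E\,\phi\bigl(\E[f(x)\mid Y]\bigr).
\]
This is the average entropy of $f$ under the conditional law of $x$ given
$Y$. By Jensen's inequality,
\begin{equation}\label{e:mono}
\Ent(f\mid Y')\le\Ent(f\mid Y)\qquad\text{if $Y$ is a function of $Y'$.}
\end{equation}
For $A\subset[N]$ and $p\in[0,1]$ define
\[
S(A):=\Ent(f\mid x_{A^c}),\qquad
D(p):=\sum_{A\subset[N]}p^{|A|}(1-p)^{N-|A|}\,S(A).
\]
Thus $D(p)$ is the entropy that remains when each site is left free with
probability $p$, independently of everything else. In particular
$D(1)=\Ent_\mu f$.

\begin{proposition}[Removal of the perturbation]\label{p:pin}
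Assume \eqref{e:hyp} and let $f$ be locally Lipschitz. Then
\[
D(e^{-b})\le\frac1{2\kappa}\int\frac{|\nabla f|^2}{f}\,d\mu .
\]
\end{proposition}

The next two statements take us from $p=e^{-b}$ back to $p=1$.

\begin{theorem}[Subadditivity of the entropy]\label{t:sub}
Assume \eqref{e:hyp}. There is $L<\infty$, depending only on $b$, such
that for all $N$, $m$ and $f$,
\[
\sum_{i=1}^N\Ent_\mu\bigl(\E[f\mid x_i]\bigr)\le L\,\Ent_\mu f .
\]
\end{theorem}

\begin{proposition}[Entropy that survives pinning]\label{p:block}
Assume \eqref{e:hyp} and let $L$ be as in Theorem~\ref{t:sub}. Then
$D(p)\ge p^LD(1)$ for $0<p\le1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Propositions~\ref{p:block} and~\ref{p:pin} give
\[
\Ent_\mu f=D(1)\le e^{bL}D(e^{-b})
\le\frac{e^{bL}}{2\kappa}\int\frac{|\nabla f|^2}{f}\,d\mu .\qedhere
\]
\end{proof}

\subsection{Proof of auxiliary results}\label{s:aux}

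\begin{proof}[Proof of Proposition~\ref{p:pin}]
Let $U$ be uniform on $[0,1]^N$ and independent of $x$. Consider the
random sets
\[
G:=\{i:U_i\le e^{-b}\}\ \subset\ F:=\{i:U_i\le e^{\delta\psi(x_i)-b}\}.
\]
The pair $(F,x_{F^c})$ is a function of $(U,x_{G^c})$: every $i\in G$
belongs to $F$, and for $i\notin G$ we know both $U_i$ and $x_i$. The
independence of $U$ and $x$, together with \eqref{e:mono}, yields
\begin{equation}\label{e:couple}
D(e^{-b})=\Ent(f\mid U,x_{G^c})\le\Ent(f\mid F,x_{F^c}).
\end{equation}
For $B\subset[N]$ we have
\[
\mathbb P(F=B\mid x)=\prod_{i\in B}e^{\delta\psi(x_i)-b}
\prod_{i\notin B}\bigl(1-e^{\delta\psi(x_i)-b}\bigr),
\]
and the second product depends only on $x_{B^c}$. Hence, given $F=B$ and
$x_{B^c}$, the vector $x_B$ has a density proportional to
\[
\exp\Bigl(-\sum_{i\in B}\psi_c(x_i)\Bigr)
\quad\text{on the affine space}\quad
\Bigl\{\sum_{i\in B}x_i=Nm-\sum_{i\notin B}x_i\Bigr\}.
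\]
By Theorem~\ref{t:BE}, this law satisfies the LSI with constant $\kappa$.
(If $|B|\le1$ it is a point mass and carries no entropy.) The gradient of
$f$ along the affine space is an orthogonal projection of $\nabla f$.
Averaging over $(F,x_{F^c})$ therefore bounds the right-hand side of
\eqref{e:couple} by $\frac1{2\kappa}\int|\nabla f|^2/f\,d\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:block}]
For $i\in A$,
\[
S(A)-S(A\setminus\{i\})
=\E\,\phi\bigl(\E[f\mid x_{A^c},x_i]\bigr)
-\E\,\phi\bigl(\E[f\mid x_{A^c}]\bigr).
\]
Given $x_{A^c}$, the law of $x_A$ is a canonical ensemble on $|A|$ sites
with the same potential. Applying Theorem~\ref{t:sub} to this law and
averaging over $x_{A^c}$, we get
\[
\sum_{i\in A}\bigl(S(A)-S(A\setminus\{i\})\bigr)\le L\,S(A).
\]
Let $G$ contain each site independently with probability $p$, so that
$D(p)=\E\,S(G)$. Differentiating in the probability of one site at a time
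gives the Margulis--Russo formula
$D'(p)=\sum_i\E[S(G\cup\{i\})-S(G\setminus\{i\})]$. The $i$th difference
is independent of the event $\{i\in G\}$. Therefore
\[
pD'(p)=\E\sum_{i\in G}\bigl(S(G)-S(G\setminus\{i\})\bigr)\le L\,D(p),
\]
which says that $p^{-L}D(p)$ is nonincreasing on $(0,1]$.
\end{proof}

\section{Subadditivity by comparison with product measures}\label{s:sub}

\subsection{Proof of Theorem~\ref{t:sub}}

Product measures satisfy subadditivity with constant $1$
(Lemma~\ref{l:prod}). Our first lemma transfers this to measures that are
dominated by a product. A lower bound is required only for the one-site
marginals.

\begin{lemma}[Comparison]\label{l:comp}
Let $\lambda$ and $\pi$ be probability measures on $\R$ and $\R^n$, and
let $\pi_i$ be the marginals of $\pi$. Suppose that, for some $K\ge1$ and
some Borel set $T\subset\R$,
\[
\pi\le K\lambda^{\otimes n}\ \text{ on }\R^n
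\qquad\text{and}\qquad
\lambda\le K\pi_i\ \text{ on $T$ for all $i$}.
\]
If $\int f\,d\pi=1$ and $f_i(t):=\E_\pi[f(z)\mid z_i=t]$, then
\[
\sum_{i=1}^n\int_T\phi(f_i)\,d\pi_i\le2K^2\Ent_\pi f .
\]
\end{lemma}

The second lemma provides such bounds for half of the spins. Part (i) is
a standard form of the equivalence of ensembles. Part (iii) takes over in
the tails, which are not covered by the lower bound in (ii). We write
$\mu_B$ for the law of $x_B$, and $\mu_1$ for the common law of the $x_i$.

\begin{lemma}[Marginals]\label{l:marg}
Assume \eqref{e:hyp} and $m=0$. There is $N_0\ge3$, depending only on
$b$, with the following property. For $N\ge N_0$ there are a probability
measure $\nu$ on $\R$ and a number $R>0$ such that, whenever
$1\le|B|\le(N+1)/2$,
\begin{enumerate}
\item[(i)] $\mu_B\le5\,\nu^{\otimes B}$;
\item[(ii)] $\nu\le5\mu_1$ on $[-R,R]$, and
$\mu_1(\R\setminus[-R,R])\le5/(N-1)$;
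\item[(iii)] $\mu_B\le(10\mu_1)^{\otimes B}$ on $(0,\infty)^B$ and on
$(-\infty,0)^B$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:sub}]
By Jensen's inequality each term of the sum is at most $\Ent_\mu f$, so
we may assume $N\ge N_0$. Since \eqref{e:hyp} is invariant under
translations of $\psi$, we may assume $m=0$. Normalize $\int f\,d\mu=1$
and set $f_i(t):=\E[f\mid x_i=t]$. The sum to be estimated is then
$\sum_i\int\phi(f_i)\,d\mu_1$.

Split $[N]$ into two sets of size at most $(N+1)/2$, and split $\R$ into
the intervals $(-\infty,-R)$, $[-R,R]$ and $(R,\infty)$. It suffices to
show, for each of these sets $A$ and intervals $T$, that
\begin{equation}\label{e:piece}
\sum_{i\in A}\int_T\phi(f_i)\,d\mu_1\le2K^2\Ent_\mu f,
\qquad K:=e^{50}.
\end{equation}
The theorem then holds with $L=\max\{N_0,12K^2\}$.

For $T=[-R,R]$, parts (i) and (ii) of Lemma~\ref{l:marg} allow us to
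apply Lemma~\ref{l:comp} with $\pi=\mu_A$ and $\lambda=\nu$ to the
function $\E[f\mid x_A]$. Its entropy is at most $\Ent_\mu f$, and
\eqref{e:piece} follows.

If $T$ is one of the two tails, let $\pi$ be the law of
$z:=(x_i\one_T(x_i))_{i\in A}$. We decompose according to the set
$B=\{i\in A:x_i\in T\}$ and use (iii). With $\delta_0$ the point mass at
$0$, this gives
\[
\pi\le\sum_{B\subset A}(10\mu_1|_T)^{\otimes B}\otimes
\delta_0^{\otimes(A\setminus B)}
=(\delta_0+10\mu_1|_T)^{\otimes A}=M^{|A|}\lambda^{\otimes A},
\]
where $M:=1+10\mu_1(T)$ and $\lambda:=(\delta_0+10\mu_1|_T)/M$. By (ii),
\[
M^{|A|}\le\Bigl(1+\frac{50}{N-1}\Bigr)^{N-1}\le K .
\]
The events $\{z_i\in T\}$ and $\{x_i\in T\}$ coincide, and $z_i=x_i$ on
them. Thus on $T$ we have $\pi_i=\mu_1$, $\lambda\le10\pi_i$ and
$\E[f\mid z_i=t]=f_i(t)$. Lemma~\ref{l:comp}, applied to $\E[f\mid z]$,
again yields \eqref{e:piece}.
\end{proof}

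\subsection{Proof of the local limit bounds and of the auxiliary results}

\begin{proof}[Proof of Lemma~\ref{l:comp}]
We first note that
\begin{equation}\label{e:phi}
\phi(1+tu)\ge\tfrac12t^2\phi(1+u)\qquad\text{for }u\ge-1,\ 0\le t\le1 .
\end{equation}
Indeed, Taylor's formula gives $\phi(1+u)=u^2J(u)$ with
$J(u)=\int_0^1\frac{1-r}{1+ru}\,dr$. The function $J$ is decreasing, with
$J(-1)=1$ and $J(0)=\frac12$. Hence $J(tu)\ge\frac12J(u)$.

Put $w:=K^{-1}d\pi/d\lambda^{\otimes n}$ and
$w_i:=K^{-1}d\pi_i/d\lambda$. These functions take values in $[0,1]$, and
$w_i\ge K^{-2}$ on $T$. The function
\[
g:=1+w(f-1)
\]
is a probability density with respect to $\lambda^{\otimes n}$, and its
marginal densities are $g_i=1+w_i(f_i-1)$. By convexity,
$\phi(g)\le w\phi(f)$. Using \eqref{e:phi} and Lemma~\ref{l:prod}, we
conclude that
\begin{align*}
\frac1{2K^3}\sum_i\int_T\phi(f_i)\,d\pi_i
&\le\frac12\sum_i\int w_i^2\,\phi(f_i)\,d\lambda
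\le\sum_i\int\phi(g_i)\,d\lambda\\
&\le\int\phi(g)\,d\lambda^{\otimes n}
\le\frac1K\int\phi(f)\,d\pi .\qedhere
\end{align*}
\end{proof}

For Lemma~\ref{l:marg} we need a weak form of the local central limit
theorem. The proof is the classical Fourier argument
\cite[Chapter XV]{Fel}; we include it to check the uniformity. Finer
uniform versions for smoother potentials appear in \cite{Cap,MO}.

\begin{lemma}[Local limit bounds]\label{l:llt}
Let $h=e^{-\psi_c-\delta\psi}$ be a probability density on $\R$, with
$\psi_c\colon\R\to\R$ convex and $0\le\delta\psi\le b$. Let $a$ be its
mean, $s^2$ its variance and $h_n$ its $n$-fold convolution. There is
$n_0\ge2$, depending only on $b$, such that for $n\ge n_0$,
\[
h_n(u)\le\frac1{2s\sqrt n}\quad\text{for all }u,
\qquad
h_n(u)\ge\frac1{5s\sqrt n}\quad\text{for }|u-na|\le s\sqrt n .
\]
\end{lemma}

\begin{proof}
In this proof, $\lesssim$ and $\sim$ hide constants that depend only on
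$b$. The statement is invariant under affine changes of variable, so we
may assume $\{\psi_c\le\min\psi_c+1\}=[0,1]$. Convexity then gives
$\psi_c(x)-\min\psi_c\ge|x|-1$ on $\R$. Since $\int h=1$, it follows that
\[
\one_{[0,1]}(x)\lesssim h(x)\lesssim e^{-|x|}.
\]
In particular $s\sim1$ and $\int|x-a|^3h\,dx\lesssim1$.

Let $\chi(\xi):=\int e^{i\xi(x-a)/s}h(x)\,dx$. Taylor's formula and
Plancherel's identity give
\[
|\chi(\xi)-e^{-\xi^2/2}|\lesssim|\xi|^3,\qquad
\int|\chi|^2\,d\xi\lesssim1 .
\]
So there is $\varepsilon=\varepsilon(b)>0$ with
$|\chi(\xi)|\le e^{-\xi^2/4}$ for $|\xi|\le\varepsilon$. For
$|\xi|\ge\varepsilon$ and a suitable phase $\alpha$,
\[
1-|\chi(\xi)|=\int\bigl(1-\cos(\xi x/s-\alpha)\bigr)h(x)\,dx
\gtrsim1-\frac{|\sin(\xi/2s)|}{|\xi/2s|}\gtrsim1,
\]
where we kept only the integral over $[0,1]$. Thus $|\chi(\xi)|\le\eta$
for $|\xi|\ge\varepsilon$, with $\eta=\eta(b)<1$.

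Let $\gamma$ be the standard Gaussian density. For $n\ge2$ the function
$h_n$ is continuous, and Fourier inversion gives, for every $t$,
\[
2\pi\,\bigl|s\sqrt n\,h_n(na+s\sqrt n\,t)-\gamma(t)\bigr|
\le\int\bigl|\chi(\xi/\sqrt n)^n-e^{-\xi^2/2}\bigr|\,d\xi .
\]
For $|\xi|\le\varepsilon\sqrt n$ the integrand is
$\lesssim n^{-1/2}|\xi|^3e^{-\xi^2/8}$, because
$|y^n-z^n|\le n|y-z|\max(|y|,|z|)^{n-1}$. The rest of the integral is
$\lesssim\sqrt n\,\eta^{n-2}+e^{-\varepsilon^2n/4}$. Hence the right-hand
side is $\lesssim n^{-1/2}$. The claim follows from $\gamma(0)<\frac12$
and $\gamma(1)>\frac15$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:marg}]
We use Cram\'er's tilted densities
\[
h^\sigma(x):=e^{\sigma x-\psi(x)-\Lambda(\sigma)},\qquad
\Lambda(\sigma):=\log\int e^{\sigma x-\psi(x)}\,dx,\qquad\sigma\in\R .
\]
They all satisfy the hypothesis of Lemma~\ref{l:llt} with the same $b$.
The mean $\Lambda'(\sigma)$ of $h^\sigma$ takes every real value, since
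$e^{-\psi}>0$ implies $\Lambda(\sigma)/|\sigma|\to\infty$ as
$|\sigma|\to\infty$. Adding an affine function to $\psi_c$ changes
neither $\mu$ nor \eqref{e:hyp}. We may therefore assume that
$h:=e^{-\psi}$ is a probability density with mean $0$. Then
$\Lambda\ge0$ by Jensen's inequality.

Let $s^2$ be the variance of $h$, and set
\[
\nu:=h\,dx,\qquad N_0:=2n_0+1,\qquad n:=N-1,\qquad R:=s\sqrt n .
\]
For $j:=|B|$ we have $n_0\le n/2\le N-j\le n$. Integrating out the spins
outside $B$ gives
\[
\frac{d\mu_B}{d\nu^{\otimes B}}(x_B)=Q_j\Bigl(\sum_{i\in B}x_i\Bigr),
\qquad Q_j(v):=\frac{h_{N-j}(-v)}{h_N(0)} .
\]
By Lemma~\ref{l:llt},
\begin{equation}\label{e:Q}
Q_j\le\frac52\sqrt{\frac N{N-j}}\le5\quad\text{on }\R,
\qquad Q_1\ge\frac25\quad\text{on }[-R,R].
\end{equation}
Chebyshev's inequality gives $\nu(\R\setminus[-R,R])\le1/n$. Together
with \eqref{e:Q}, this proves (i) and (ii).

For (iii), let the $x_i$, $i\in B$, be all positive or all negative. Put
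$v:=\sum_{i\in B}x_i$ and $\theta_i:=x_i/v\in(0,1]$. Fix $i\in B$ and
choose $\sigma$ such that $h^\sigma$ has mean $-x_i/n$. For
$n/2\le k\le n$ and all $u$, Lemma~\ref{l:llt} gives
$h^\sigma_k(u)\le4h^\sigma_n(-x_i)$. Since
$h_k^\sigma(u)=e^{\sigma u-k\Lambda(\sigma)}h_k(u)$ and $\Lambda\ge0$, it
follows that
\[
e^{\sigma u}h_k(u)\le4e^{-\sigma x_i}h_n(-x_i).
\]
Apply this with $(k,u)=(N-j,-v)$ and with $(k,u)=(n,0)$, and take the
geometric mean with weights $\theta_i$ and $1-\theta_i$. The exponentials
cancel because $\theta_iv=x_i$. After division by $h_N(0)$ we obtain
\[
Q_j(v)^{\theta_i}\,Q_1(0)^{1-\theta_i}\le4Q_1(x_i).
\]
By \eqref{e:Q}, this implies $Q_j(v)^{\theta_i}\le10Q_1(x_i)$. The
$\theta_i$ sum to $1$, so multiplying over $i\in B$ gives
$Q_j(v)\le\prod_{i\in B}10Q_1(x_i)$, which is (iii).
\end{proof}

\appendix
\section{Standard entropy inequalities}

The first statement is due to Bakry and \'Emery \cite{BE}. For the
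version without smoothness assumptions, see \cite[Section 3]{BL}.

\begin{theorem}[Bakry--\'Emery criterion]\label{t:BE}
Let $V$ be a real function on a Euclidean space such that
$V(x)-\frac\kappa2|x|^2$ is convex, where $\kappa>0$. Then the
probability measure $Z^{-1}e^{-V}dx$ satisfies the LSI with constant
$\kappa$.
\end{theorem}

\begin{lemma}[Subadditivity for product measures]\label{l:prod}
Let $\lambda$ be a probability measure, and let $g$ be a probability
density with respect to $\lambda^{\otimes n}$, bounded between two
positive constants. Then its marginal densities $g_i$ satisfy
\[
\sum_{i=1}^n\int\phi(g_i)\,d\lambda\le\int\phi(g)\,d\lambda^{\otimes n}.
\]
\end{lemma}

\begin{proof}
With $\bar g(z):=\prod_ig_i(z_i)$, the right-hand side minus the
left-hand side equals
$\int\phi(g/\bar g)\,\bar g\,d\lambda^{\otimes n}\ge0$.
\end{proof}

\end{document}
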